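\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{Resonances of cusp manifolds by Fourier series on transversals}
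\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guedes Bonthonneau and Weich showed that the resolvent of the geodesic flow of a
negatively curved manifold with hyperbolic cusps continues meromorphically to
$\C$. We give a short proof based on Fourier series, integration by parts and
the Fredholm theorem. It also yields their extension to vector bundles and
their wavefront set bounds.
\end{abstract}

Ruelle--Pollicott resonances \cite{Pol,Rue} are the poles of the Laplace
transforms of the correlation functions of a hyperbolic flow $\varphi_t$. If $X$
generates the flow and $\Re s>0$, then
\[
\int_0^\infty e^{-st}\int (f\circ\varphi_t)\,g\ d\mu\,dt
=\big\langle (s-X)^{-1}f,g\big\rangle ,
\]
so defining them amounts to continuing the resolvent of $X$. When the trapped
set is compact, this was achieved with anisotropic spaces of distributions
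\cite{BL,FS,DZ,DG}. We are concerned with the following noncompact case.

Let $N$ be a complete connected Riemannian manifold of dimension $d+1$ and
strictly negative curvature, made of a compact core and finitely many
hyperbolic cusps. Let $X$ be the geodesic vector field on $M=S^*N$, equipped
with the Liouville measure.

\begin{theorem}[Guedes Bonthonneau--Weich \cite{GBW}]\label{thm:one}
The operators $(X-s)^{-1}$, defined on $L^2(M)$ for $\Re s>0$, extend to a
meromorphic family $C_c^\infty(M)\to\mathcal D'(M)$ on all of $\C$. At every
pole, the residue and the other polar coefficients have finite rank.
\end{theorem}

The proof in \cite{GBW} constructs a global escape function and a first
parametrix in a semiclassical calculus on cusps. It then corrects this
parametrix by a b-calculus, which requires the indicial roots to be computed.
These tools were developed further in \cite{GBL}. We know of no other proof.
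The earlier method of Avila and Gou\"ezel \cite{AG} for the Teichm\"uller flow
continues the resolvent only to a neighbourhood of the origin.

Our proof uses no pseudodifferential operators. We express the resolvent through
a transfer operator on finitely many relatively compact transversals. A whole
excursion into a cusp then becomes a single explicit branch,
\[
U(x,v)\longmapsto |v|^{2s}\,U\big(x+v/|v|^2,\,v\big),
\qquad x\in\R^d/\Lambda,\quad v\in\R^d\text{ small}.
\]
Each Fourier mode receives an integer \emph{level} $\ell$ and the weight
$2^{k\ell}$. Up to smoothing operators, the other branches lower the level, so
they are small when $k$ is large. On the shell $|v|\approx2^{-j}$ the cusp branch
costs a factor $4^{-j\Re s}$. However, it lowers by at least $j$ the level of the
modes that oscillate in $x$, and this gains $2^{-kj}$. On functions independent
of $x$ it is multiplication by $|v|^{2s}$, which Taylor's formula continues.

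Several ingredients are borrowed. Norms defined by cones and dyadic shells, and
the treatment of one hyperbolic branch (Lemmas \ref{lem:drop} and
\ref{lem:branch}), are an $L^2$ version of the method of Baladi and Tsujii
\cite{BT}. Weighted Fourier series on tori appear in \cite{FR}. Rugh \cite{Rug}
and Fried \cite{Fri} replaced flows by hyperbolic maps between transversals, and
J\'ez\'equel and Zung \cite{JZ} combined this with Baladi--Tsujii spaces. Those
works concern zeta functions and use Markov partitions, which we do not need.
Collapsing an excursion into one step and expanding at the cusp goes back to
Mayer's work on the modular surface \cite{May}. The zeroth Fourier mode is
treated separately in \cite{LP} and in \cite{GBW}. The new points are the
estimate for the cusp branch, Lemma \ref{lem:cusp}, and its combination with
the formula of Proposition \ref{prop:formula}.

Section \ref{sec:geo} fixes the setting and computes the excursions. Section
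\ref{sec:formula} introduces the transfer operator, and Section \ref{sec:space}
continues it. Section \ref{sec:main} proves Theorem \ref{thm:full}, which
contains Theorem \ref{thm:one}, the extension to admissible bundles and the
wavefront set bounds of \cite{GBW}. We do not discuss the mapping properties of
the resolvent on the particular weighted spaces built in \cite{GBW}, nor the
conditional version given there for abstract fibred cusps.

\section{Geometric preliminaries}\label{sec:geo}

\subsection{The geodesic flow and its lifts}

The manifold $N$ is the union of a compact manifold with boundary $N_0$ and of
finitely many cusps glued along $\partial N_0$. Each cusp has the form
\[
(\R^d/\Lambda)_x\times[a,\infty)_y,\qquad g=y^{-2}(dx^2+dy^2),
\]
for a lattice $\Lambda$. We omit the index of the cusp. A dilation of $(x,y)$
only rescales $a$ and $\Lambda$, so we may place the level $y=1/2$ as high in the
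cusp as we wish. We identify $M$ with $SN$ and write $\|\cdot\|$ for the Sasaki
norm.

The curvature is pinched and has bounded derivatives. It is classical that the
flow is then uniformly hyperbolic (see \cite[Chapter 7]{PPS}). This means that
there is a continuous invariant splitting $TM=\R X\oplus E_s\oplus E_u$, with
angles bounded below, such that $d\varphi_t|_{E_s}$ and $d\varphi_{-t}|_{E_u}$
decay at a uniform exponential rate as $t\to+\infty$. Let $E_s^*$ and $E_u^*$ be
the annihilators of $\R X\oplus E_s$ and $\R X\oplus E_u$. Their sum $X^\perp$ is
the annihilator of $X$. Put $\Phi_t=(d\varphi_t^{\top})^{-1}$. There are
$C_1,\beta>0$ such that for $\xi=\xi_s+\xi_u\in X^\perp$ and $t\ge0$,
\begin{equation}\label{eq:hyp}
\|\xi_s\|+\|\xi_u\|\le C_1\|\xi\|,\qquad
\|\Phi_t\xi_s\|\le C_1e^{-\beta t}\|\xi_s\|,\qquad
\|\Phi_{-t}\xi_u\|\le C_1e^{-\beta t}\|\xi_u\| .
\end{equation}

Let $\mathbb G=SO_0(d+1,1)$ act on the upper half space $\mathbb H^{d+1}$, and let
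$\mathbb M=SO(d)$ be the stabilizer of the upward unit vector at $(0,1)$. Then
$S\mathbb H^{d+1}=\mathbb G/\mathbb M$, and the flow is right multiplication by
the dilations $\mathsf a_t$ of ratio $e^t$.

\begin{definition}[\cite{GBW}]
Let $\cV\to M$ be a Hermitian bundle with a metric connection $\nabla$. An
operator $\cX\in\nabla_X+C^\infty(M,\operatorname{End}\cV)$ is an
\emph{admissible lift} of $X$ if, over each cusp,
\begin{itemize}
\item $\cV=\Lambda\backslash\mathbb G\times_\tau V$ for a unitary representation
$(\tau,V)$ of $\mathbb M$, with its canonical metric and connection;
\item $\cX=\nabla_X+A$ for some $A\in\operatorname{End}V$ commuting with $\tau$.
\end{itemize}
\end{definition}

Real bundles are complexified. For Theorem \ref{thm:one}, take $V=\C$ and
$\cX=X$. Over a cusp, sections are functions $u:\Lambda\backslash\mathbb G\to V$
with $u(g\mathsf m)=\tau(\mathsf m)^{-1}u(g)$, and
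$e^{t\cX}u(g)=e^{tA}u(g\mathsf a_t)$ as long as the orbit stays in the cusp. In
general
\[
e^{t\cX}u(z)=P_t(z)\,u(\varphi_tz),\qquad |P_t(z)|\le e^{C_0|t|},\qquad
C_0:=\sup|\cX-\nabla_X|.
\]
For $\Re s>C_0$ we work with
$R(s):=(s-\cX)^{-1}=\int_0^\infty e^{r(\cX-s)}dr$, the negative of
$(\cX-s)^{-1}$. If $f\in C_c^\infty(M,\cV)$, then $u=R(s)f$ is bounded and
continuous. For all $z\in M$ and $t\in\R$ it satisfies
\begin{equation}\label{eq:transport}
u(z)=J_tf(z)+e^{-st}P_t(z)\,u(\varphi_tz),\qquad
J_tf:=\int_0^te^{r(\cX-s)}f\,dr .
\end{equation}

\subsection{Excursions into a cusp}

Suppose that the cusp contains $\{y\ge1/2\}$. Write $\iota(v)=v/|v|^2$ for the
inversion, $\mathsf n_x$ for the translation by $x\in\R^d$, and
$\bar{\mathsf n}_v=\iota\,\mathsf n_v\,\iota$. Fix $\mathsf w\in\mathbb G$ that
reverses the upward vector at $(0,1)$, so that
$\mathsf w\mathsf a_t=\mathsf a_{-t}\mathsf w$. For $x\in\R^d/\Lambda$ and
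$|v|<1$, set
\[
g^\inn(x,v)=\mathsf n_x\bar{\mathsf n}_v,\qquad
g^\out(x,v)=\mathsf n_x\bar{\mathsf n}_{-v}\mathsf w ,
\]
and let $z^\inn(x,v),z^\out(x,v)\in M$ be their classes modulo $\mathbb M$. The
geodesics issued from these two vectors are $c_{x,v}(t)$ and $c_{x,-v}(-t)$,
where
\begin{equation}\label{eq:geodesic}
c_{x,v}(t)=\Big(x+\frac{e^{2t}v}{1+e^{2t}|v|^2},\ \frac{e^t}{1+e^{2t}|v|^2}\Big).
\end{equation}
Thus $z^\inn$ points upward and $z^\out$ downward, vertically when $v=0$. Near
$v=0$ both maps parametrize transversals to the flow. We trivialize $\cV$ over
them by evaluating sections at $g^\inn$ and $g^\out$.

\begin{lemma}\label{lem:excursion}
For $0<|v|<1$ let $t_v=-\log|v|$. Then
\[
\varphi_{2t_v}z^\inn(x,v)=z^\out(x+\iota(v),v),\qquad
e^{-2st_v}P_{2t_v}(z^\inn(x,v))=|v|^{2(s-A)}\mu(v),
\]
where $\mu$ is smooth, unitary and homogeneous of degree $0$ on $\R^d\setminus0$.
\end{lemma}

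\begin{proof}
Formula \eqref{eq:geodesic} gives $c_{x,v}(2t_v+t)=c_{x+\iota(v),-v}(-t)$, which
is the first claim. Hence, for all $v\ne0$,
\[
\bar{\mathsf n}_v\mathsf a_{2t_v}
=\mathsf n_{\iota(v)}\bar{\mathsf n}_{-v}\mathsf w\,\mathsf m(v)
\]
with $\mathsf m(v)\in\mathbb M$ smooth in $v$. Multiply by $\mathsf a_r$ on both
sides, and use $\mathsf a_r\mathsf n_x=\mathsf n_{e^rx}\mathsf a_r$ and
$\mathsf a_r\bar{\mathsf n}_v=\bar{\mathsf n}_{e^{-r}v}\mathsf a_r$. This shows that
$\mathsf m(e^{-r}v)=\mathsf m(v)$. Take $\mu=\tau(\mathsf m)^{-1}$.
\end{proof}

\section{Transversals and a formula for the resolvent}\label{sec:formula}

\subsection{Choosing the transversals}\label{sec:choices}

Each of our transversals will be parametrized by an open subset of a flat torus
of dimension $2d$. Its covectors are then vectors $\xi\in\R^{2d}$, with a
Euclidean norm $|\xi|$. Restriction also identifies $X^\perp$ with its cotangent
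bundle, so $\xi=\xi_s+\xi_u$ at each point.

\begin{definition}
A cone $\Gamma\subset\R^{2d}$ is \emph{$b$-adapted} at a point of the transversal
if, at that point, $b^{-1}|\xi|\le\|\xi_s\|+\|\xi_u\|\le b|\xi|$ for all $\xi$, and
\begin{equation}\label{eq:adapted}
\xi\in\overline\Gamma\ \Rightarrow\ |\xi|\le b\|\xi_s\|,\qquad
\xi\notin\Int\Gamma\ \Rightarrow\ |\xi|\le b\|\xi_u\| .
\end{equation}
\end{definition}

By continuity of the splitting, the cone is then $2b$-adapted at nearby points.

\emph{Discs.} On a small transversal disc, the constant cone
$\{\|\xi_u\|\le\|\xi_s\|\}$ computed at the centre is adapted. We fix finitely many
such discs and trivialize $\cV$ over them. By compactness we can arrange that
every point of $SN_0$ flows, in a time $|t|<1$, into the interior of one of the
concentric discs of half the radius.

\emph{Cusp sections.} Write $\xi=(n,\eta)$ for the variables dual to $(x,v)$, and
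put
\[
\Gamma^\inn=\{|n|\le\gamma|\eta|\},\qquad \Gamma^\out=\R^{2d}\setminus\Gamma^\inn .
\]
At $z^\inn(x,0)$ the $x$-directions are contracted by the flow, so they form
$E_s$, and $E_s^*=\{n=0\}$. The Sasaki norm in these coordinates is computed in
$\mathbb H^{d+1}$ and does not depend on $x$. By \eqref{eq:hyp} we therefore have
$\|\xi_u\|\asymp|n|$ and $\|\xi_s\|+\|\xi_u\|\asymp|\xi|$, with constants depending
only on $C_1$ and $d$. The same holds at $z^\out(x,0)$ with $s$ and $u$ exchanged.
Hence, for a small fixed $\gamma>0$, both cones are adapted along $v=0$, with a
constant that \emph{does not depend on the position of the level $y=1/2$}.

We now make four choices, in this order.
\begin{enumerate}
\item Take $b$ such that the cones are $b$-adapted on the discs and
$b/2$-adapted along $v=0$.
\item Take $T\ge1$ with $b^2C_1e^{-\beta T}\le1/4$.
\item Place each region $\{y\ge1/2\}$ at distance more than $T$ from $N_0$ and from
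the base points of the discs.
\item Take $\varepsilon=2^{-j_0}\le1/4$ so small that
$\Sigma^{\inn/\out}:=\{z^{\inn/\out}(x,v):|v|<2\varepsilon\}$ are transversals on
which the cones are $b$-adapted. We also require $2^{j_0}\ge4C_2$, where the
constant $C_2$ of \eqref{eq:band} depends only on $\gamma$ and the lattices.
\end{enumerate}

Let $\Sigma$ be the abstract disjoint union of the discs and of the sections
$\Sigma^\inn,\Sigma^\out$ of all cusps. It is an open subset of a finite disjoint
union $\T$ of tori. For the cusp sections we use
$(\R^d/\Lambda)\times(\R^d/2\pi\Z^d)$. Functions on $\T$ will take values in
$\C^{\operatorname{rank}\cV}$.

Let $\Sigma'\subset\Sigma$ consist of the open discs of half the radius and of the
sets $\{|v|<\varepsilon/2\}\subset\Sigma^\inn$. Fix $\chi\in C_c^\infty(\{|v|<1\})$
equal to $1$ for $|v|\le1/2$. Choose $\omega\in C_c^\infty(\Sigma)$ equal to $1$ on
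$\Sigma'$, to $\chi(v/\varepsilon)$ on $\Sigma^\inn$, and to $\chi(v/2\varepsilon)$ on
$\Sigma^\out$.

\subsection{The transfer operator}

Every $z\in\Sigma\setminus\Sigma^\inn$ reaches $\Sigma'$ at some time $t>T$. This is
clear if its orbit returns to $SN_0$ at arbitrarily large times. Otherwise the
orbit eventually climbs a cusp vertically. It then crosses $\Sigma^\inn$ at $v=0$,
and it does so after time $T$ by choice 3, because orbits leaving $\Sigma^\out$
first descend to $N_0$.

We do not ask for the first such time. The implicit function theorem and a
partition of unity give finitely many
$\rho_i\in C_c^\infty(\Sigma\setminus\Sigma^\inn)$, and smooth functions $t_i>T$
defined near $\supp\rho_i$, with two properties. First, $\sum\rho_i=\omega$ on
$\Sigma\setminus\Sigma^\inn$. Second, $F_i(z):=\varphi_{t_i(z)}z$ is a diffeomorphism
onto an open subset of one component of $\Sigma'$. Define
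\begin{align*}
\cL_i(s)U&=\rho_i\,e^{-st_i}P_{t_i}\,(U\circ F_i),\\
\cC(s)U(x,v)&=\chi(v/\varepsilon)\,|v|^{2(s-A)}\mu(v)\,U^\out(x+\iota(v),v).
\end{align*}
Here $U^\out$ is the restriction of $U$ to the torus of $\Sigma^\out$, and $\cC(s)U$
lives on the torus of $\Sigma^\inn$. The transfer operator is
\[
\cL(s)=\sum_i\cL_i(s)+\sum_{\text{cusps}}\cC(s).
\]
The map $(x,v)\mapsto(x+\iota(v),v)$ preserves $dx\,dv$. Hence $\cL(s)$ is bounded on
$L^2(\T)$ for $\Re s>C_0$, and its norm tends to $0$ as $s\to+\infty$ along the real
axis.

\begin{proposition}\label{prop:formula}
There are entire families of continuous operators
\[
\cP(s):C_c^\infty(M,\cV)\to C^\infty(\T),\quad
\cE(s):\mathcal D'(\T)\to\mathcal D'(M,\cV),\quad
\cF(s):C_c^\infty(M,\cV)\to C^\infty(M,\cV)
\]
such that, for large real $s$ and with the inverse taken on $L^2(\T)$,
\begin{equation}\label{eq:formula}
R(s)=\cF(s)+\cE(s)\,(1-\cL(s))^{-1}\,\cP(s).
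\end{equation}
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(M,\cV)$ and $u=R(s)f$. Define $h$ on $\Sigma$ by $h=J_{t_v}f$ on
$\Sigma^\inn$, $h=-J_{-t_v}f$ on $\Sigma^\out$, and $h=0$ on the discs. By
\eqref{eq:geodesic}, the orbits in these integrals have height at least
$e^{|r|}/2$ at time $r$. If $f$ vanishes above the height $Y\ge1$, we can therefore
replace $t_v$ by the constant $\log2Y$ when $v$ is small. So $h$ is smooth across
$v=0$ and entire in $s$.

Apply \eqref{eq:transport} from both ends of an excursion to its summit. By Lemma
\ref{lem:excursion}, for $v\ne0$,
\[
u(z^\inn(x,v))=h(z^\inn(x,v))
+|v|^{2(s-A)}\mu(v)\,(u+h)\big(z^\out(x+\iota(v),v)\big).
\]
Set $U=\omega(u+h)$ on $\Sigma^\out$ and $U=\omega u$ on the rest of $\Sigma$. Then $U$
is bounded and equals $u$ on $\Sigma'$. The last identity, together with
\eqref{eq:transport} for $t=t_i(z)$, gives almost everywhere
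\[
U=\cL(s)U+\cP(s)f,\qquad \cP(s)f:=\omega h+\sum_i\rho_i\,J_{t_i}f .
\]
Thus $U=(1-\cL(s))^{-1}\cP(s)f$ for large $s$.

It remains to recover $u$ from $U$. Every complete geodesic meets $N_0$, so every
orbit meets $\Sigma'$. Hence there are a locally finite partition of unity
$(\chi_\alpha)$ on $M$ and smooth real functions $r_\alpha$, of either sign, such
that $\pi_\alpha(z):=\varphi_{r_\alpha(z)}z$ is a submersion from a neighbourhood of
$\supp\chi_\alpha$ to $\Sigma'$. By \eqref{eq:transport}, $u=\cF(s)f+\cE(s)U$ with
\[
\cF(s)f=\sum_\alpha\chi_\alpha J_{r_\alpha}f,\qquad
\cE(s)U=\sum_\alpha\chi_\alpha\,e^{-sr_\alpha}P_{r_\alpha}\,(U\circ\pi_\alpha).
\]
Pulling back by a submersion is continuous on distributions, which finishes the
proof.
\end{proof}

\section{Anisotropic space and continuation of the transfer operator}
\label{sec:space}

A \emph{frequency} $\xi$ is a component of $\T$ together with a vector of its dual
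lattice. If $\Gamma$ is the cone of this component, the \emph{level} of $\xi$ is
\[
\ell(\xi)=\begin{cases}
-\lfloor\log_2(2+|\xi|)\rfloor,&\xi\in\Gamma,\\
+\lfloor\log_2(2+|\xi|)\rfloor,&\xi\notin\Gamma.
\end{cases}
\]
For $k\ge1$, let $\cH_k$ be the Hilbert space of distributions on $\T$ with
\[
\|U\|_k^2:=\sum_\xi4^{k\ell(\xi)}|\widehat U(\xi)|^2<\infty .
\]
It lies between the Sobolev spaces $H^k(\T)$ and $H^{-k}(\T)$. We describe an
operator $S$ by its entries $S(\xi,\xi')$ in the Fourier basis, where $\xi'$ is the
input and $\xi$ the output. The \emph{drop} of an entry is $\ell(\xi')-\ell(\xi)$.

Throughout this section we fix $\sigma>0$ and assume $\Re s>-\sigma$. Constants may
depend on $\sigma$. Our aim is the following decomposition.

\begin{proposition}\label{prop:split}
There are $k_0$ and families $D(s),K(s)$ on $\{\Re s>-\sigma\}$ such that $D(s)+K(s)$
has the same entries as $\cL(s)$ when $\Re s>C_0$, and such that for all
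$k,k'\ge k_0$:
\begin{enumerate}
\item $D(s)$ is holomorphic on $\cH_k$, has norm at most $1/2$, and all its nonzero
entries have positive drop.
\item $K(s):\cH_k\to\cH_{k'}$ is a meromorphic family of compact operators with polar
parts of finite rank. Its norm tends to $0$ as $s\to+\infty$.
\end{enumerate}
\end{proposition}

We call a family $S(s)$ \emph{smoothing} if its entries are holomorphic and, for
every $p$,
\[
|S(s;\xi,\xi')|\le C_p\,(1+|s|)^{C_p}\,2^{-\Re s}\,(1+|\xi|+|\xi'|)^{-p}.
\]
Such a family is holomorphic and Hilbert--Schmidt from any $\cH_k$ to any
$\cH_{k'}$, and it satisfies property 2. We shall obtain smoothing families from
nonstationary phase \cite[Theorem 7.7.1]{Hor}: if a real phase $\phi$ stays in a
bounded subset of $C^\infty$ and $|d\phi|\ge c>0$ on a fixed compact set containing
$\supp a$, then $|\int ae^{i\lambda\phi}|\le C_p\lambda^{-p}\|a\|_{C^p}$.

\subsection{The regular branches}

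Write $S=S^{\ge m}+S^{<m}$, where $S^{\ge m}$ keeps the entries whose drop is at
least $m$.

\begin{lemma}\label{lem:drop}
If $S$ is bounded on $L^2$, then
$\|S^{\ge m}\|_{\cH_k\to\cH_k}\le2^{1-km}\|S\|_{L^2\to L^2}$.
\end{lemma}

\begin{proof}
Let $\Pi_l$ be the projection onto level $l$. The part of $S$ with drop $m'$ is
$\sum_l\Pi_{l-m'}S\Pi_l$. By orthogonality, its norm on $\cH_k$ is at most
$2^{-km'}\|S\|_{L^2\to L^2}$. Sum over $m'\ge m$.
\end{proof}

\begin{lemma}\label{lem:branch}
Each family $\cL_i(s)^{<1}$ is smoothing.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the cones at the source and at the target of $F_i$. Up
to a constant, the entries of $\cL_i(s)$ are
\[
\int\rho_i\,e^{-st_i}P_{t_i}\,e^{i(\xi'\cdot F_i(z)-\xi\cdot z)}\,dz .
\]
If the phase is stationary at $z$, then $\xi=dF_i^\top\xi'$. As these covectors
annihilate $X$, this says that $\xi'=\Phi_{t_i(z)}\xi$. Now \eqref{eq:hyp},
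\eqref{eq:adapted} and the choice of $T$ give
\begin{align*}
\xi\notin\Int\Gamma\ &\Rightarrow\
|\xi|\le b\|\xi_u\|\le bC_1e^{-\beta T}\|\xi'_u\|\le|\xi'|/4,\\
\xi'\in\overline{\Gamma'}\ &\Rightarrow\
|\xi'|\le b\|\xi'_s\|\le bC_1e^{-\beta T}\|\xi_s\|\le|\xi|/4 .
\end{align*}
So the phase has no stationary point when $(\xi,\xi')\ne0$ lies in the closed cone
\[
\mathcal N=\{\xi\notin\Int\Gamma,\ |\xi'|\le3|\xi|\}\ \cup\
\{\xi'\in\overline{\Gamma'},\ |\xi|\le3|\xi'|\}.
\]
By compactness, its gradient on $\supp\rho_i$ is then at least $c(|\xi|+|\xi'|)$.

Suppose that the drop is less than $1$, that is, $\ell(\xi)\ge\ell(\xi')$. According
to the sign of $\ell(\xi)+\ell(\xi')$, either $\ell(\xi)\ge|\ell(\xi')|$ or
$-\ell(\xi')\ge|\ell(\xi)|$. In the first case $\xi\notin\Gamma$ and
$|\xi'|\le2|\xi|+2$. In the second case $\xi'\in\Gamma'$ and $|\xi|\le2|\xi'|+2$. Hence
all but finitely many such pairs lie in $\mathcal N$, and nonstationary phase
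applies. The $C^p$ norm of the amplitude is $O((1+|s|)^pe^{-T\Re s})$, which gives
the required dependence on $s$.
\end{proof}

\subsection{The cusp branch: nonzero modes}

The operator $\cC(s)$ commutes with translations in $x$, so it preserves the
frequency $n$. Let $Z(s)$ be its part with $n=0$. The function
$\psi(v)=\chi(v)-\chi(2v)$ is supported in $1/4\le|v|\le1$, and
$\chi(v/\varepsilon)=\sum_{j\ge j_0}\psi(2^jv)$ for $v\neq0$. Define $\cC_j(s)$ by
replacing $\chi(v/\varepsilon)$ with $\psi(2^jv)$ in $\cC(s)$ and keeping only the
modes $n\ne0$. This is an entire family on $L^2$, and
\begin{equation}\label{eq:L2}
\|\cC_j(s)\|_{L^2\to L^2}\le C\,4^{j(C_0-\Re s)}.
\end{equation}
In particular $\cC(s)=Z(s)+\sum_{j\ge j_0}\cC_j(s)$ when $\Re s>C_0$.

\begin{lemma}\label{lem:cusp}
The family $\sum_{j\ge j_0}\cC_j(s)^{<j}$ is smoothing.
\end{lemma}

\begin{proof}
Consider an input $\xi'=(n,\eta')$ and an output $\xi=(n,\eta)$ with $n\ne0$. Let
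$\ell^\out$ be the level function of $\Sigma^\out$. The two cones are complementary,
so the level function of $\Sigma^\inn$ is $-\ell^\out$, and the drop equals
$\ell^\out(n,\eta')+\ell^\out(n,\eta)$.

Negative values of $\ell^\out(n,\eta)$ occur only when $|\eta|<|n|/\gamma$. Moreover
$|n|$ is bounded below on the nonzero vectors of the dual lattice. Hence
$\ell^\out(n,\cdot)\ge-\log_2(C|n|)$. If the drop is less than $j$, each of its two
terms is therefore less than $j+\log_2(C|n|)$. This implies
\begin{equation}\label{eq:band}
|\eta|,\ |\eta'|\le C_2\,2^j|n|,
\end{equation}
with $C_2$ depending only on $\gamma$ and $\Lambda$.

After the substitution $v=2^{-j}\nu$, the entry of $\cC_j(s)$ is
\[
(2\pi2^j)^{-d}\int\psi(\nu)\,|2^{-j}\nu|^{2(s-A)}\mu(\nu)\,
e^{i2^j|n|\phi(\nu)}\,d\nu,\qquad
\phi(\nu)=\frac n{|n|}\cdot\iota(\nu)+\frac{\eta'-\eta}{4^j|n|}\cdot\nu .
\]
The differential of $\iota$ at $\nu$ is $|\nu|^{-2}$ times an orthogonal matrix. So the
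first term of $\phi$ has gradient of norm at least $1$ on $\supp\psi$. By
\eqref{eq:band}, the second term has gradient of norm at most $2C_22^{-j}\le1/2$.
The phases $\phi$ stay bounded in $C^\infty$ near $\supp\psi$. Nonstationary phase
thus bounds the entry by
\[
C_p\,(1+|s|)^p\,4^{j(C_0-\Re s)}\,(2^j|n|)^{-p}.
\]
We have $4^{-j\Re s}\le2^{-\Re s}4^{j\sigma}$, and \eqref{eq:band} gives
$(2^j|n|)^2\ge c\,2^j(1+|\xi|+|\xi'|)$. Since $p$ is arbitrary, summing over $j$ proves
the lemma.
\end{proof}

\subsection{The cusp branch: the zeroth mode}

\begin{lemma}\label{lem:zero}
For $k_0$ large, $Z(s)$ continues to a family on $\{\Re s>-\sigma\}$ with property 2
of Proposition \ref{prop:split}.
\end{lemma}

\begin{proof}
Let $\overline U(v)$ be the average of $U^\out$ over $x$. Then
\[
Z(s)U=\chi(v/\varepsilon)\,W_s(v)\,\overline U(v),\qquad W_s(v)=|v|^{2(s-A)}\mu(v).
\]
The frequencies $(0,\eta)$ lie in $\Gamma^\inn$ and not in $\Gamma^\out$. So
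$\|\overline U\|_{H^k}\le C\|U\|_k$, while $\|Z(s)U\|_{k'}$ is equivalent to an
$H^{-k'}$ norm. It suffices to study multiplication by $\chi(v/\varepsilon)W_s$ from
$H^k$ to $H^{-k'}$ on $\R^d/2\pi\Z^d$.

Fix an integer $q>2\sigma+2C_0$. For a $V$-valued function $g\in C^q$ and
$\Re s>C_0$, polar coordinates give
\begin{align*}
\int_{|v|<1}W_s\,g\,dv
={}&\int_{|v|<1}W_s(v)\Big(g(v)-\sum_{|\alpha|<q}\frac{\partial^\alpha g(0)}{\alpha!}
v^\alpha\Big)dv\\
&+\sum_{|\alpha|<q}\big(2(s-A)+d+|\alpha|\big)^{-1}
\Big(\int_{\mathbb S^{d-1}}\nu^\alpha\mu(\nu)\,d\nu\Big)
\frac{\partial^\alpha g(0)}{\alpha!}.
\end{align*}
The first term on the right is holomorphic for $\Re s>-\sigma$, as a functional on
$C^q$. The second is rational in $s$ and depends only on a finite jet of $g$ at $0$.
Apply this with $g$ the product of $\chi(v/\varepsilon)\overline U$ and a test function.
We find that our multiplication operator is meromorphic from $C^q$ to $(C^q)'$. Its
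polar parts depend only on a finite jet of $\overline U$, so they have finite rank.

For $k_0>q+d/2$, the inclusions $H^k\subset C^q$ and $(C^q)'\subset H^{-k'}$ are
compact. Finally $|W_s|\le\varepsilon^{2(s-C_0)}$ on $\{|v|\le\varepsilon\}$ for real
$s>C_0$, so the norm tends to $0$ as $s\to+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Set
\[
D=\sum_i\cL_i^{\ge1}+\sum_{\text{cusps}}\sum_{j\ge j_0}\cC_j^{\ge j},\qquad
K=\sum_i\cL_i^{<1}+\sum_{\text{cusps}}\Big(Z+\sum_{j\ge j_0}\cC_j^{<j}\Big).
\]
Lemmas \ref{lem:branch}, \ref{lem:cusp} and \ref{lem:zero} give property 2. By Lemma
\ref{lem:drop} and \eqref{eq:L2}, for large $k$ the series defining $D(s)$ converges
in norm, uniformly on $\{\Re s>-\sigma\}$, and
\[
\|D(s)\|_{\cH_k\to\cH_k}\le C\,2^{-k}+C\sum_{j\ge1}4^{j(C_0+\sigma)}2^{-kj}.
\]
Here $C$ does not depend on $k$, so the right side is at most $1/2$ once $k$ is large
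enough.
\end{proof}

\section{Main theorem and wavefront sets}\label{sec:main}

Let $\Delta$ be the diagonal of $T^*M\times T^*M$, and let
$\Omega_+=\{(\xi,\Phi_t\xi):\xi\in X^\perp,\ t\ge0\}$. As usual, $\WF'$ denotes the
wavefront set of the Schwartz kernel with the sign of the second covector reversed.

\begin{theorem}\label{thm:full}
Let $\cX$ be an admissible lift of $X$. Then
$R(s):C_c^\infty(M,\cV)\to\mathcal D'(M,\cV)$ continues meromorphically to $\C$. Let
$R(s)=\sum_{j\ge-J}R_j(s-s_0)^j$ be its Laurent expansion at any $s_0\in\C$. Then
$R_j$ has finite rank for $j<0$. Moreover
\begin{equation}\label{eq:WF}
\WF'(R_0)\subset\Delta\cup\Omega_+\cup(E_s^*\times E_u^*),\qquad
\WF'(R_j)\subset E_s^*\times E_u^*\quad(j<0).
\end{equation}
\end{theorem}

\subsection{Meromorphic continuation}

We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS}. Let $B(s)$ be a
meromorphic family of compact operators on a Hilbert space, over a connected open
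set, with polar parts of finite rank. If $1-B(s)$ is invertible at one point, then
$(1-B(s))^{-1}$ is meromorphic with polar parts of finite rank.

\begin{proof}[Proof of Theorem \ref{thm:full}, except \eqref{eq:WF}]
Fix $\sigma>0$ and work on $\cH_{k_0}$. By Proposition \ref{prop:split},
$G_0(s)=(1-D(s))^{-1}$ is holomorphic on $\{\Re s>-\sigma\}$, and the Fredholm theorem
applies to $B=G_0K$. Hence
\[
G(s):=(1-D(s)-K(s))^{-1}=(1-G_0(s)K(s))^{-1}G_0(s)
\]
is meromorphic there, with polar parts of finite rank.

Let $s$ be real and large. The operators $D(s)+K(s)$ and $\cL(s)$ have the same
entries, so they agree on $\cH_{k_0}\cap L^2$, where trigonometric polynomials are
dense. Both have norm less than $1$ on their respective spaces. Their Neumann series
show that $G(s)=(1-\cL(s))^{-1}$ on $C^\infty(\T)$. By Proposition
\ref{prop:formula} and the identity theorem,
\begin{equation}\label{eq:final}
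R(s)=\cF(s)+\cE(s)\,G(s)\,\cP(s)
\end{equation}
continues the resolvent to $\{\Re s>-\sigma\}$. Each polar coefficient of
\eqref{eq:final} is a finite sum of operators that factor through polar coefficients
of $G$, so it has finite rank. As $\sigma$ is arbitrary, the continuation extends to
$\C$.
\end{proof}

This completes the proof of Theorem \ref{thm:one}.

\subsection{Wavefront sets}

The bound \eqref{eq:WF} comes from the triangular form of $D$ and an iterated resolvent
identity, used in a similar way in \cite{DZ,GBW}. Fix $s_0$ and $\sigma$ with
$\Re s_0>-\sigma$. For covectors $\theta,\theta'$ on $\T$, let $\Gamma,\Gamma'$ be the
cones of their components.

\begin{lemma}\label{lem:WFG}
For every Laurent coefficient of $G$ at $s_0$, the set $\WF'$ is disjoint from the open
cone
\[
\mathcal U=\big\{(\theta,\theta'):\ \theta\notin\overline\Gamma,\text{ and either }
\theta'\in\Int\Gamma'\text{ or }3|\theta'|<|\theta|\big\}.
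\]
\end{lemma}

\begin{proof}
Let $s$ run over a small circle around $s_0$ containing no pole of $K$ or $G$. We have
\[
G-G_0=G_0KG_0+G_0KGKG_0 .
\]
By Proposition \ref{prop:split}, this is uniformly bounded from $\cH_k$ to $\cH_{k'}$
for all $k,k'\ge k_0$. The entries of $G_0=\sum_mD^m$ vanish when
$\ell(\theta)>\ell(\theta')$, and this inequality holds for all but finitely many pairs
of frequencies in $\mathcal U$. For these pairs,
\[
|G(s;\theta,\theta')|\le C_{k,k'}\,2^{k\ell(\theta')-k'\ell(\theta)} .
\]
If $\theta'\in\Gamma'$, take $k=k'$ large. Otherwise take $k=k_0$ and $k'$ large. In both
cases the entries decay rapidly in $|\theta|+|\theta'|$. By Cauchy's formula, so do the
entries of the Laurent coefficients. A distribution on a torus whose Fourier
coefficients decay rapidly in an open cone has no wavefront set in that cone.
\end{proof}

\begin{proof}[Proof of \eqref{eq:WF}]
Fix covectors $\xi\in T_z^*M$ and $\xi'\in T^*_{z'}M$ with
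$(\xi,\xi')\notin E_s^*\times E_u^*$.

We first reduce to the case $\xi\notin E_s^*$. The transpose of $R(s)$ is the resolvent
of the dual lift of $-X$. Conjugate it by the flip of unit vectors, which in the cusps
is right multiplication by $\mathsf w$. We obtain the resolvent of an admissible lift of
$X$, with data $\tau^*(\mathsf w^{-1}\cdot\,\mathsf w)$ and $A^\top$. The flip exchanges
$E_s^*$ and $E_u^*$, so this operation preserves the sets in \eqref{eq:WF} and exchanges
the two cases $\xi\notin E_s^*$ and $\xi'\notin E_u^*$.

Since $R(s)$ does not depend on the choices behind \eqref{eq:final}, we may adapt them
to $(\xi,\xi')$. Take discs whose closures avoid $z'$, and place the regions
$\{y\ge1/2\}$ above $z'$. Near $z$, use a single term of the partition $(\chi_\alpha)$,
and write $t=r_\alpha(z)$. We can make $t$ as large as we like \emph{without changing
$b$}. Indeed, either the orbit of $z$ meets the discs of $\Sigma'$ at arbitrarily large
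times, or it climbs a cusp vertically and we raise the cusp sections.

For $\phi\in C_c^\infty(\R)$, the operator $\int_0^\infty\phi(r)e^{r(\cX-s)}dr$ has
$\WF'\subset\Delta\cup\Omega_+$. The diagonal part is absent if $\phi$ vanishes near
$0$. This follows from the rules for pullback and pushforward \cite[\S8.2]{Hor}. Now
restrict to sections $f$ supported close to $z'$. Then $h=0$, and the integrands
defining $\cF f$ and $\cP f$ vanish near those endpoints that lie on $\Sigma$. We may
therefore locally replace these endpoints by smooth cutoffs $\phi$. Near $z$ and $z'$ we
obtain
\begin{gather*}
\WF'(\cF)\subset\Delta\cup\Omega_+,\qquad
\WF'(\cP)\subset\{(\Phi_{-r}\zeta,\zeta):\zeta\in X^\perp,\ r>0\},\\
\WF'(\cE)\subset\{(\zeta,\Phi_{r_\alpha}\zeta):\zeta\in X^\perp\},
\end{gather*}
and the same holds for their derivatives in $s$.

The relations of $\cE$ and $\cP$ contain no pair in which one covector vanishes. So the
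composition rule \cite[Theorem 8.2.14]{Hor} applies. Suppose that $(\xi,\xi')$ lies in
$\WF'$ of a Laurent coefficient of $\cE G\cP$. Then $\xi,\xi'\in X^\perp$, and $\WF'$ of
some Laurent coefficient of $G$ contains a pair $(\theta,\theta')$ with
$\theta=\Phi_t\xi$, and with $\theta'=0$ or $\theta'=\Phi_{-r}\xi'$ for some $r>0$. By
\eqref{eq:hyp},
\[
|\theta|\ge(bC_1)^{-1}e^{\beta t}\|\xi_u\|,\qquad
\|\theta_s\|\le C_1\|\xi_s\|,\qquad \|\theta'_u\|\le C_1\|\xi'_u\| .
\]
Since $\xi_u\ne0$, we could choose $t$ so large that
$|\theta|>3bC_1(\|\xi_s\|+\|\xi_u'\|)$. Then \eqref{eq:adapted} shows that
$\theta\notin\overline\Gamma$, and that $3|\theta'|<|\theta|$ unless
$\theta'\in\Int\Gamma'$. Thus $(\theta,\theta')\in\mathcal U$, contradicting Lemma
\ref{lem:WFG}.

Only $\cF$ can therefore contribute to the wavefront set at $(\xi,\xi')$. It is entire
and its wavefront set there lies in $\Delta\cup\Omega_+$. This gives both inclusions in
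\eqref{eq:WF}.
\end{proof}

\begin{thebibliography}{GBW}\small

\bibitem[AG]{AG} A.~Avila, S.~Gou\"ezel, Small eigenvalues of the Laplacian for
algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow,
\emph{Ann. of Math.} 178 (2013).

\bibitem[BT]{BT} V.~Baladi, M.~Tsujii, Anisotropic H\"older and Sobolev spaces for
hyperbolic diffeomorphisms, \emph{Ann. Inst. Fourier} 57 (2007).

\bibitem[BL]{BL} O.~Butterley, C.~Liverani, Smooth Anosov flows: correlation spectra and
stability, \emph{J. Mod. Dyn.} 1 (2007).

\bibitem[DG]{DG} S.~Dyatlov, C.~Guillarmou, Pollicott--Ruelle resonances for open
systems, \emph{Ann. Henri Poincar\'e} 17 (2016).

\bibitem[DZ]{DZ} S.~Dyatlov, M.~Zworski, Dynamical zeta functions for Anosov flows via
microlocal analysis, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem[FR]{FR} F.~Faure, N.~Roy, Ruelle--Pollicott resonances for real analytic
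hyperbolic maps, \emph{Nonlinearity} 19 (2006).

\bibitem[FS]{FS} F.~Faure, J.~Sj\"ostrand, Upper bound on the density of Ruelle
resonances for Anosov flows, \emph{Comm. Math. Phys.} 308 (2011).

\bibitem[Fr]{Fri} D.~Fried, Meromorphic zeta functions for analytic flows,
\emph{Comm. Math. Phys.} 174 (1995).

\bibitem[GBL]{GBL} Y.~Guedes Bonthonneau, T.~Lefeuvre, Local rigidity of manifolds with
hyperbolic cusps I. Linear theory and microlocal tools, arXiv:1907.01809.

\bibitem[GBW]{GBW} Y.~Guedes Bonthonneau, T.~Weich, Ruelle--Pollicott resonances for
manifolds with hyperbolic cusps, \emph{J. Eur. Math. Soc.} 24 (2022), 851--923.

\bibitem[H\"o]{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer.

\bibitem[JZ]{JZ} M.~J\'ez\'equel, J.~Zung, Zeta functions and the Fried conjecture for
smooth pseudo-Anosov flows, arXiv:2409.17014.

\bibitem[LP]{LP} P.~Lax, R.~Phillips, \emph{Scattering Theory for Automorphic
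Functions}, Princeton University Press, 1976.

\bibitem[Ma]{May} D.~Mayer, The thermodynamic formalism approach to Selberg's zeta
function for $PSL(2,\Z)$, \emph{Bull. Amer. Math. Soc.} 25 (1991).

\bibitem[PPS]{PPS} F.~Paulin, M.~Pollicott, B.~Schapira, \emph{Equilibrium States in
Negative Curvature}, Ast\'erisque 373 (2015).

\bibitem[Po]{Pol} M.~Pollicott, On the rate of mixing of Axiom A flows,
\emph{Invent. Math.} 81 (1985).

\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV},
Academic Press, 1978.

\bibitem[Rue]{Rue} D.~Ruelle, Resonances for Axiom A flows,
\emph{J. Differential Geom.} 25 (1987).

\bibitem[Rug]{Rug} H.~H.~Rugh, Generalized Fredholm determinants and Selberg zeta
functions for Axiom A dynamical systems, \emph{Ergodic Theory Dynam. Systems} 16 (1996).

\end{thebibliography}
\end{document}
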